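\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tikz}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[style=remark]{case}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\title{Packing and Covering with Balls\\ in Non-Positively Curved Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the number $\rho$ of balls of a given radius needed to cover a set with the largest number $\nu$ of disjoint balls of that radius centered in the set. Chepoi, Estellon, and Naves proved that $\rho\le 19\nu$ in simple polygons and on Busemann surfaces. They asked whether a linear bound holds in Busemann spaces of every fixed dimension, and in CAT(0) square complexes in particular. The answer is no: $\nu=1$ is compatible with arbitrarily large $\rho$ in a product of two trees, in CAT(0) polyhedra in $\R^3$, and in a single smooth Hadamard manifold of dimension three. In fact, every finite graph is the intersection graph of equal balls in this manifold, with no point in three of the balls. For surfaces and simple polygons, we improve the bound from $19\nu$ to $7\nu-4$ with a short proof.
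\end{abstract}

\section{Introduction}

The simplest way to certify that a region cannot be covered by a few balls of radius $\delta$ is to exhibit a \emph{packing}: many points of the region at pairwise distance more than $2\delta$. It is natural to ask when this certificate is accurate up to a constant factor. A maximal packing always gives a cover by balls of radius $2\delta$~\cite{KT}, but the question is much more delicate when the radius may not grow.

In a Euclidean space of fixed dimension, a constant factor follows because every ball is covered by boundedly many balls of half the radius; in the plane the factor is at most $4$~\cite{DJ}. This doubling property fails already in trees and simple polygons, yet several positive results are known without it. Chepoi, Estellon, and Vax\`es~\cite{CEV} covered every planar graph of diameter $2\delta$ with a bounded number of balls of radius $\delta$. Bousquet et al.~\cite{Bousquet} obtained a linear relation between covering and packing for all graphs excluding a fixed minor. In Gromov hyperbolic spaces there is no loss at all if the radius may grow by an additive constant~\cite{CE}.

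We are interested in spaces of \emph{non-positive curvature}, the setting that contains both Euclidean spaces and trees. Here the state of the art is a theorem of Chepoi, Estellon, and Naves~\cite{CEN}: the factor is at most $19$ on every Busemann surface, and hence in every simple polygon with its geodesic metric. They ask whether their results extend to all two-dimensional Busemann spaces and, with a constant depending on the dimension, to higher dimensions. They single out CAT(0) square and cube complexes as test cases. We settle this question, and we also determine the dimension at which the answer changes for manifolds.

\subsection{Preliminaries}\label{sec:prelims}

All spaces are complete, and $B_\delta(x)$ is the closed ball of radius $\delta$ around $x$. Let $S$ be a non-empty compact subset of a metric space $X$. Its \emph{covering number} $\rho_\delta(S)$ is the least number of balls of radius $\delta$, centered anywhere in $X$, that cover $S$. Its \emph{packing number} $\nu_\delta(S)$ is the largest number of points of $S$ at pairwise distance more than $2\delta$. We also write $\theta_\delta(S)$ for the least number of sets of diameter at most $2\delta$ that cover $S$. Thus $\nu_\delta(S)\le\theta_\delta(S)\le\rho_\delta(S)$.

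A geodesic space is a \emph{Busemann space} if $t\mapsto d(\gamma(t),\gamma'(t))$ is convex for all constant-speed geodesics $\gamma,\gamma'\colon[0,1]\to X$. In such a space balls are convex, and any two points $x,y$ are joined by a unique geodesic $[x,y]$. A \emph{Busemann surface} is a Busemann space homeomorphic to $\R^2$.

A geodesic space is \emph{CAT(0)} if its triangles are no thicker than Euclidean triangles with the same side lengths. We use the following standard facts~\cite[Chapters II.1, II.2, II.4 and II.11]{BH}. Every CAT(0) space is a Busemann space. Trees are CAT(0), and so are \emph{Hadamard manifolds}, i.e., complete simply connected Riemannian manifolds of non-positive sectional curvature. The $\ell_2$-product of two CAT(0) spaces is CAT(0). By Reshetnyak's gluing theorem, so is the result of gluing two CAT(0) spaces along isometric closed convex subsets.

A \emph{square complex} is made of unit squares glued along their faces, and a \emph{polycube} is a finite union of cubes of the unit grid in $\R^3$. Both carry the intrinsic metric, in which distance is the Euclidean length of a shortest path inside the space. CAT(0) polycubes are three-dimensional counterparts of simple orthogonal polygons.

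\begin{theorem}[Theorem 1 and Proposition 2 of \cite{CEN}]\label{thm:CEN}
Let $S$ be a compact subset of a Busemann surface and let $\delta>0$. Then $\rho_\delta(S)\le19\,\nu_\delta(S)$. If $\diam S\le2\delta$, then $\rho_\delta(S)\le3$.
\end{theorem}

Let $G$ be a graph on $\{1,\dots,n\}$. Distinct points $x_1,\dots,x_n\in X$ \emph{represent $G$ with radius $\delta$} if (i) for $i\ne j$, the balls $B_\delta(x_i)$ and $B_\delta(x_j)$ intersect exactly when $ij$ is an edge, and (ii) no point of $X$ lies in three of these balls. If such points exist for some $\delta$, we say that $G$ is \emph{represented} in $X$. We always assume $n\ge2$, as the case $n=1$ is trivial.

\begin{observation}\label{obs:parameters}
Suppose $S=\{x_1,\dots,x_n\}$ represents $G$ with radius $\delta$ in a geodesic space. Then $\nu_\delta(S)$ is the independence number of $G$, $\theta_\delta(S)$ is the chromatic number of its complement, and $\rho_\delta(S)\ge n/2$.
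\end{observation}
\begin{proof}
By (i), $d(x_i,x_j)\le2\delta$ exactly when $ij$ is an edge. By (ii), a ball of radius $\delta$ contains at most two points of $S$.
\end{proof}

\subsection{Overview of results}

In Section~\ref{sec:products} we give a short example that answers the question of Chepoi, Estellon, and Naves for square complexes.

\begin{theorem}\label{thm:products}
Let $Y$ be the infinite $3$-regular tree or the hyperbolic plane $\Hyp$. For every $k$ there are $\delta>0$ and a finite set $S\subset Y\times Y$ with $\nu_\delta(S)=1$ and $\rho_\delta(S)\ge k$.
\end{theorem}

The first of these spaces is not a manifold and the second has dimension four. This leaves the closest relatives of surfaces and simple polygons, namely $3$-manifolds and polyhedra. Our main result, proved in Section~\ref{sec:universal}, is that non-positive curvature places no restriction on the intersection graph of equal balls in these spaces.

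\begin{restatable}{theorem}{universal}\label{thm:universal}
Every finite graph is represented in
\begin{enumerate}
\item[(a)] a finite CAT(0) square complex;
\item[(b)] a CAT(0) polycube that is homeomorphic to a closed $3$-ball;
\item[(c)] a three-dimensional Hadamard manifold $M$, which does not depend on the graph.
\end{enumerate}
\end{restatable}

It is classical that every graph is the intersection graph of convex sets in $\R^3$; see Tietze~\cite{Tietze} and Wegner~\cite{Wegner}. For arbitrary graphs these sets cannot be equal Euclidean balls. Eppstein~\cite{Eppstein} constructs complete Riemannian $3$-manifolds with arbitrarily many equidistant points, but with no condition on the sign of the curvature. The difficulty in Theorem~\ref{thm:universal} is to have equal balls and non-positive curvature together. It rules out even a much weaker relation between packing and covering.

\begin{corollary}\label{cor:unbounded}
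For every $k$, each of the three classes of spaces in Theorem~\ref{thm:universal} contains a finite set with $\nu_\delta=1$ and $\rho_\delta\ge k$, and a finite set with $\nu_\delta=2$ and $\theta_\delta\ge k$, for suitable radii $\delta$. Moreover, there are $\delta>0$ and a polycube $Q$ as in (b) with $\diam Q<2\delta$ and $\rho_\delta(Q)\ge k$.
\end{corollary}

In Section~\ref{sec:surfaces} we return to surfaces and improve Theorem~\ref{thm:CEN}.

\begin{restatable}{theorem}{surfaces}\label{thm:surfaces}
Let $S$ be a non-empty compact subset of a Busemann surface, or of a simple polygon with its geodesic metric. Then $\rho_\delta(S)\le7\,\nu_\delta(S)-4$ for every $\delta>0$.
\end{restatable}

A representation in $M$ is also one in $M\times\R^{m}$, since the projection to $M$ is $1$-Lipschitz. Hence $\rho_\delta$ is bounded by a function of $\nu_\delta$ on all Hadamard manifolds of a given dimension if and only if that dimension is at most two. Section~\ref{sec:open} lists some remaining questions.

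\section{Products of Trees and of Hyperbolic Planes}\label{sec:products}

The proof of Theorem~\ref{thm:products} uses one property that the tree and the hyperbolic plane share: at a large scale, each has arbitrarily many separate branches.

\begin{observation}\label{obs:branches}
Let $Y$ be the $3$-regular tree or $\Hyp$. For every $n$ there are unit-speed geodesic rays $a_1,\dots,a_n$ from a point $o$, a number $c>0$, and pairwise disjoint sets $H_1,\dots,H_n$ such that $d(y,a_i(t))\ge t-c$ for all $t\ge0$ and $y\notin H_i$.
\end{observation}
\begin{proof}
In the tree, choose $c$ and the rays so that the points $a_i(c)$ are distinct, and put $H_i=\{y: a_i(c)\in[o,y]\}$. In $\Hyp$, take any $n$ distinct rays. Let $H_i$ be the closed half-plane that avoids $o$ and is bounded by the line perpendicular to $a_i$ at $a_i(c)$. The angle that $H_i$ subtends at $o$ tends to $0$ as $c\to\infty$, so these half-planes are disjoint for large $c$.
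\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Apply Observation~\ref{obs:branches} with $n=2k$. Choose distinct unit vectors $e_i=(\alpha_i,\beta_i)\in\R^2$ with positive coordinates. Then $\kappa=\frac12\max_{i\ne j}\|e_i+e_j\|$ is less than $1$. Choose $R$ with $R-\sqrt2\,c>\kappa R$, and put
\[
\delta=\kappa R,\qquad x_i=\bigl(a_i(R\alpha_i),\,a_i(R\beta_i)\bigr).
\]
The triangle inequality through $o$, applied in each factor, gives $d(x_i,x_j)\le R\|e_i+e_j\|\le2\delta$.

Now consider any point $(y,z)\in Y\times Y$. For all but at most two indices $i$, neither $y$ nor $z$ lies in $H_i$. For such an index, the distances to $x_i$ in the two factors are at least $R\alpha_i-c$ and $R\beta_i-c$. Therefore $d((y,z),x_i)\ge R-\sqrt2\,c>\delta$. So the points $x_i$ represent $K_n$, and Observation~\ref{obs:parameters} applies.
\end{proof}

\section{Representing Every Graph in Dimension Three}\label{sec:universal}

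We prove Theorem~\ref{thm:universal} in two stages. In Section~\ref{sec:book} we represent $G$ in a space made of planar regions, one for each vertex, glued along a common segment. In Section~\ref{sec:realization} we approximate this space by a square complex, a polycube, and a smooth manifold.

The following quantity lets us pass from one space to the next. For a space $X$ with marked points $x_1,\dots,x_n$ and a set $I$ of two or three indices, let
\[
\rad_X(I)=\inf_{y\in X}\,\max_{i\in I}d(x_i,y).
\]
Distinct marked points represent $G$ \emph{strictly} if $\rad_X(I)<\delta$ whenever $I$ is an edge, and $\rad_X(I)>\delta$ for all other pairs and for all triples. A strict representation is a representation, and it survives small changes in these finitely many numbers.

\subsection{Construction of a book}\label{sec:book}

Let $T$ be the tree formed by $n$ infinite rays with a common origin. Then $T\times\R$ consists of $n$ half-planes $\Pi_1,\dots,\Pi_n$ glued along their boundary line. We give each half-plane coordinates $(h,r)$, where $h\in\R$ and $r\ge0$ is the \emph{height}. Let $J=[0,n+1]$. We call $J\times\{0\}$ the \emph{spine} and write $s_k=(k,0)$.

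A \emph{page} is a set
\[
P_j=\{(h,r)\in\Pi_j: h\in J,\ r\le w_j(h)\},
\]
where $w_j\colon J\to[0,\infty)$ is upper semicontinuous. A \emph{book} is a union $X=P_1\cup\dots\cup P_n$ with its intrinsic metric. All our pages are finite unions of segments and triangles, so our books are compact geodesic spaces.

\begin{observation}\label{obs:book}
The distance between two points of $P_j$ is attained by a path inside $P_j$. If $y\in P_j$ and $z=(h,r)\in P_k$ with $k\ne j$, then
\[
d(y,z)=\min_{s\text{ on the spine}}\bigl(d(y,s)+d(s,z)\bigr)
\qquad\text{and}\qquad d(y,z)\ge d(y,(h,0)).
\]
\end{observation}
\begin{proof}
Projecting all pages other than $P_j$ vertically onto the spine does not increase the length of any path. Every path between different pages meets the spine.
\end{proof}

We first show that the distances from one point of a page to the points $s_k$ can be prescribed, provided that their increments grow fast enough. The page is a \emph{funnel}, the shape familiar from shortest paths in simple polygons~\cite{LP}; see Figure~\ref{fig:page}.

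\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[blue!10] (0,0)--(0,3)--(1,1.5)--(2.5,0.75)--(6,0)--cycle;
\draw[very thick] (-1.5,0)--(7.5,0);
\draw[thick] (0,0)--(0,4);
\draw[thick] (0,3)--(1,1.5)--(2.5,0.75)--(6,0);
\draw[dashed] (1,1.5)--(2,0);
\draw[dashed] (2.5,0.75)--(4,0);
\foreach \x/\y in {0/4,0/3,1/1.5,2.5/0.75,0/0,2/0,4/0,6/0} \fill (\x,\y) circle (2pt);
\node[left] at (0,4) {$x_j$};
\node[left] at (0,3) {$c_j$};
\node[above right] at (1,1.5) {$c_{j+1}$};
\node[above right] at (2.5,0.75) {$c_{j+2}$};
\node[below] at (0,0) {$s_j$};
\node[below] at (2,0) {$s_{j+1}$};
\node[below] at (4,0) {$s_{j+2}$};
\node[below] at (6,0) {$s_n$};
\end{tikzpicture}
\caption{A page with $n=j+3$, not to scale. Sliding $c_{k+1}$ along the segment $c_ks_{k+1}$ changes the distance from $x_j$ to $s_{k+2}$, but not the distances to $s_j,\dots,s_{k+1}$.}
\label{fig:page}
\end{figure}

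\begin{lemma}\label{lma:funnel}
Let $1\le j<n$. Let $\Delta_j,\dots,\Delta_{n-1}\in(0,1)$ satisfy $\Delta_{k+1}>3\Delta_k$, and let $L\ge1/(2\Delta_j)$. There is a page $P_j$ whose highest point is $x_j=(j,L)$, and for which $f_j(h)=d(x_j,(h,0))$ satisfies:
\begin{enumerate}
\item[(i)] $f_j(h)=L+j-h$ for $h\le j$, and $f_j$ is increasing for $h\ge j$;
\item[(ii)] $f_j(k+1)-f_j(k)=\Delta_k$ for $k=j,\dots,n-1$;
\item[(iii)] $f_j(j+\frac12)\ge L+\Delta_j/4$.
\end{enumerate}
All points of $P_j$ of height more than $1/(2\Delta_j)$ lie on the vertical segment below $x_j$.
\end{lemma}
\begin{proof}
We write $|yz|$ for Euclidean distance in $\Pi_j$. We construct points $c_j,\dots,c_{n-1}$ of positive height such that $c_k$ has $h$-coordinate at most $k$ and
\begin{equation}\label{eq:increment}
|c_ks_{k+1}|-|c_ks_k|=\Delta_k.
\end{equation}
Start with $c_j=(j,r_0)$, where $r_0=(1-\Delta_j^2)/(2\Delta_j)<L$. Then $\sqrt{r_0^2+1}-r_0=\Delta_j$, which is~\eqref{eq:increment}.

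Suppose that $c_k$ has been placed and $k\le n-2$. Let $k-a$ be its $h$-coordinate, so $a\ge0$, and let $\ell_i=|c_ks_{k+i}|$. Since $\ell_0<\ell_1<\ell_2$,
\[
\ell_2-\ell_1=\frac{2a+3}{\ell_2+\ell_1}\le\frac{3(2a+1)}{\ell_1+\ell_0}=3\Delta_k<\Delta_{k+1}.
\]
As a point $c$ moves along the segment from $c_k$ to $s_{k+1}$, the quantity $|cs_{k+2}|-|cs_{k+1}|$ varies continuously from $\ell_2-\ell_1$ to $1$. It therefore equals $\Delta_{k+1}$ at an interior point of the segment, which we take as $c_{k+1}$.

Let $P_j$ consist of the spine, the segment $x_jc_j$, and the solid triangles $D_k=c_ks_ks_{k+1}$. The triangles tile the region below the chain $c_j\dots c_{n-1}s_n$, so $P_j$ is a page. We claim that
\begin{equation}\label{eq:funnel}
d(x_j,y)=d(x_j,c_k)+|c_ky|\qquad\text{for all }y\in D_k.
\end{equation}
The upper bound is clear. For $k=j$ equality holds because every path from $x_j$ to $D_j$ passes through $c_j$. Assume~\eqref{eq:funnel} for $k$. A path from $x_j$ to $y\in D_{k+1}$ meets the segment $c_{k+1}s_{k+1}$ at some point $z$. This segment is part of the side $c_ks_{k+1}$ of $D_k$, so $d(x_j,z)=d(x_j,c_{k+1})+|c_{k+1}z|$. The length of the path is thus at least $d(x_j,c_{k+1})+|c_{k+1}z|+|zy|\ge d(x_j,c_{k+1})+|c_{k+1}y|$, which proves the claim.

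Now (ii) follows from~\eqref{eq:increment} and~\eqref{eq:funnel}. The function $f_j$ is increasing on $[k,k+1]$ because $c_k$ has $h$-coordinate at most $k$. Outside $[j,n]$ the page consists of the spine alone, and (i) follows. Finally,
\[
f_j(j+\tfrac12)-L=\frac{1/4}{\sqrt{r_0^2+1/4}+r_0}\ge\frac{1/4}{\sqrt{r_0^2+1}+r_0}=\frac{\Delta_j}{4}.\qedhere
\]
\end{proof}

We now encode $G$. Put $\delta=20^n$ and $\varepsilon_k=20^{k-n-1}$ for $k=1,\dots,n$. For the page $P_j$ we prescribe the values
\begin{equation}\label{eq:targets}
f_j(j)=L=\delta-2\varepsilon_j,\qquad
f_j(k)=\begin{cases}\delta+\varepsilon_k&\text{if $k>j$ and $jk$ is an edge},\\
\delta+3\varepsilon_k&\text{if $k>j$ and $jk$ is not an edge}.\end{cases}
\end{equation}
For $j<n$, the increments of these values satisfy $\frac45\varepsilon_{k+1}\le\Delta_k\le4\varepsilon_{k+1}<1$, and hence $\Delta_{k+1}\ge4\Delta_k$. Also $\Delta_j\ge\varepsilon_{j+1}\ge20/\delta$, so $1/(2\Delta_j)\le\delta/40\le L$. Lemma~\ref{lma:funnel} therefore provides $P_j$. The last page $P_n$ consists of the spine and the vertical segment from $s_n$ to $x_n=(n,\delta-2\varepsilon_n)$, so that $f_n(h)=\delta-2\varepsilon_n+|h-n|$. For the rest of this section, $X$ denotes the resulting book.

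\begin{lemma}\label{lma:book}
The points $x_1,\dots,x_n$ strictly represent $G$ with radius $\delta$ in $X$. If $G$ is complete, then $\diam X<2\delta$.
\end{lemma}
\begin{proof}
Let $j<k$. By Observation~\ref{obs:book}, $d(x_j,x_k)$ is the minimum of $f_j+f_k$. For $h\le k$, the function $f_k$ has slope $-1$ and $f_j$ is $1$-Lipschitz. For $h\ge k$, both are increasing. So the minimum is attained at $h=k$, and~\eqref{eq:targets} gives
\[
d(x_j,x_k)=\begin{cases}2\delta-\varepsilon_k&\text{if $jk$ is an edge},\\2\delta+\varepsilon_k&\text{otherwise}.\end{cases}
\]
This settles the pairs, since $\rad_X(\{j,k\})=d(x_j,x_k)/2$.

Next, $f_j(j-\frac12)=\delta-2\varepsilon_j+\frac12>\delta$ for every $j$. We also have $f_n(n+\frac12)>\delta$, and for $j<n$ Lemma~\ref{lma:funnel}(iii) gives $f_j(j+\frac12)\ge\delta-2\varepsilon_j+5\varepsilon_j>\delta$. By monotonicity, $f_j(h)\le\delta$ implies $|h-j|<\frac12$. Consider a point $(h,r)\in P_k$. If it lies in $B_\delta(x_j)$ with $j\ne k$, then $f_j(h)\le\delta$ by Observation~\ref{obs:book}, and this holds for at most one $j$. No point lies in three of the balls, so $\rad_X(I)>\delta$ for every triple $I$ by compactness.

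Finally, let $G$ be complete. A point of height at most $\delta/40$ is within distance $\delta/40+(n+1)+\delta<2\delta$ of every point of $X$. The higher points of $P_j$ lie on a segment of length less than $\delta$, and every path from $x_j$ to the spine passes through all of them. Two such points in different pages $P_j,P_k$ therefore lie on a shortest path from $x_j$ to $x_k$, which is shorter than $2\delta$.
\end{proof}

\subsection{Realization in the three spaces}\label{sec:realization}

To obtain a square complex we round the pages to a grid. Let $P_j^m$ be the union of all closed squares of the grid $2^{-m}\mathbb{Z}^2$ that lie in $J\times[0,\infty)\subset\Pi_j$ and meet $P_j$. This is again a page: it is a row of rectangular columns of positive height standing on the spine. Let $X_m\supseteq X$ be the book with these pages.

\begin{lemma}\label{lma:squares}
$X_m$ is CAT(0), and $\diam X_m\le\diam X+2^{2-m}$. For every $I$, we have $\rad_{X_m}(I)\to\rad_X(I)$ as $m\to\infty$.
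\end{lemma}
\begin{proof}
Each page is built by gluing its columns one at a time along vertical segments. The pages are then glued along the spine. All these segments are geodesics, so Reshetnyak's theorem shows that $X_m$ is CAT(0). Every point of $X_m$ is joined to $X$ inside $X_m$ by a segment of length at most $2^{1-m}$, which gives the bound on the diameter.

Clearly $\rad_{X_m}(I)\le\rad_X(I)$. Suppose that $\rad_{X_m}(I)<b$ for infinitely many $m$. For these $m$ there are $b$-Lipschitz paths $[0,1]\to X_m$ from the points $x_i$, $i\in I$, to a common endpoint. By the Arzel\`a--Ascoli theorem, they converge uniformly in $T\times\R$ along a subsequence. The limits are $b$-Lipschitz paths in the closed set $X$ with a common endpoint. Hence $\rad_X(I)\le b$.
\end{proof}

In dimension three the pages cannot all share one spine, so we move them slightly apart. The following consequence of Observation~\ref{obs:book} controls the cost of doing so.

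\begin{observation}\label{obs:lift}
Let $Z$ be a book with pages $Z_j$ and marked points $x_j\in Z_j$, and let $Y$ be a length space. Suppose that maps $\iota_j\colon Z_j\to Y$ preserve lengths of paths, and that $d(\iota_j(s),\iota_k(s))\le\eta$ for all $j,k$ and all $s$ on the spine. Then $d(\iota_j(y),\iota_k(z))\le d(y,z)+\eta$ for all $y\in Z_j$ and $z\in Z_k$. In particular, $\rad_Y(I)\le\rad_Z(I)+\eta$ for the marked points $\iota_j(x_j)$.
\end{observation}

For the polycube, let $t\le2^{-m}$ be a power of two. We thicken the pages of $X_m$ into disjoint parallel slabs and stand them on a thin box:
\[
Q_{m,t}=\Bigl(J\times[-t,0]\times[0,(2n+1)t]\Bigr)\ \cup\ \bigcup_{j=1}^n\Bigl(P_j^m\times[(2j-1)t,\,2jt]\Bigr)\ \subset\R^3.
\]
Put $\iota_j(h,r)=(h,r,2jt)$ and mark the points $\iota_j(x_j)$.

\begin{lemma}\label{lma:polycube}
$Q=Q_{m,t}$ is CAT(0) and homeomorphic to a closed $3$-ball. Moreover,
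\[
\rad_{X_m}(I)\le\rad_Q(I)\le\rad_{X_m}(I)+2nt
\quad\text{and}\quad
\diam Q\le\diam X_m+(2n+6)t.
\]
\end{lemma}
\begin{proof}
Each slab is a product of CAT(0) spaces and is glued to the rest along a flat rectangle, so $Q$ is CAT(0). Now add the thickened columns of each slab to the box from left to right. Each step attaches a box along a polyhedral disk in the two boundaries, so $Q$ is a ball.

Projecting each slab to its page, and the box to the spine, maps $Q$ onto $X_m$ without increasing lengths. This gives the lower bound on $\rad_Q(I)$. The upper bound is Observation~\ref{obs:lift} with $\eta=2nt$. The same observation bounds the diameter, since every point of $Q$ is within distance $3t$ of some $\iota_j(P_j^m)$.
\end{proof}

A Hadamard manifold has no boundary that could force shortest paths to bend. Instead, we make it very expensive to move in the $h$-direction outside the book. The next lemma shows that this is compatible with non-positive curvature. When $\varphi$ does not depend on $h$, it is the warped product construction of Bishop and O'Neill~\cite{BO}; the same computation allows any dependence on $h$.

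\begin{lemma}\label{lma:curvature}
Let $(\Sigma,g_\Sigma)$ be a two-dimensional Hadamard manifold. Let $\varphi\colon\Sigma\times\R\to[1,\infty)$ be smooth, with $\varphi(\cdot,h)$ convex for every $h$. Then $\Sigma\times\R$ with the metric $g_\Sigma+\varphi^2dh^2$ is a Hadamard manifold.
\end{lemma}
\begin{proof}
The manifold is simply connected, and it is complete because $\varphi\ge1$. The slices $\Sigma\times\{h\}$ are orthogonal to $\partial_h$ and their metric does not depend on $h$. So they are totally geodesic, and their unit normal $N=\partial_h/\varphi$ is parallel along them.

Let $\gamma$ be a geodesic of $\Sigma$ with unit tangent $U$. The curves $s\mapsto(\gamma(s),h)$ form a family of geodesics, so $\partial_h=\varphi N$ is a Jacobi field along each of them. If $\mathrm{Rm}$ is the curvature tensor and primes denote derivatives in $s$, the Jacobi equation reads
\[
\mathrm{Rm}(N,U)U=-(\varphi''/\varphi)\,N.
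\]
Every tangent plane has an orthonormal basis of the form $U,\ V\cos\alpha+N\sin\alpha$, where $U,V$ are orthonormal and tangent to a slice. The mixed term $\langle\mathrm{Rm}(N,U)U,V\rangle$ vanishes by the displayed equation. With $K_\Sigma\le0$ the curvature of $\Sigma$, the sectional curvature of the plane is therefore
\[
K_\Sigma\cos^2\alpha-(\varphi''/\varphi)\sin^2\alpha\le0.\qedhere
\]
\end{proof}

Fix $\eta>0$. Take the rays $a_j$ and the disjoint half-planes $H_j\subset\Hyp$ from Observation~\ref{obs:branches}, and rescale $\Hyp$ so that $c=\eta/2$. Call the result $\Sigma$, and parametrize the rays by unit speed in $\Sigma$. Let $\sigma_j$ be the signed distance to the line $\partial H_j$, taken positive inside $H_j$. This function is smooth. Its positive part is the distance to a convex set, and is therefore convex.

Let $w_j$ be the function that defines the page $P_j$ of $X$, extended by zero outside $J$. The set $\{(h,r)\in\R^2:r\le w_j(h)\}$ is closed, so it is the zero set of a smooth function $\chi_j\ge0$~\cite[Theorem 2.29]{Lee}. Define
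\[
\Phi_j(h,r)=\int_0^r(r-s)\,\chi_j(h,s)\,ds.
\]
This function is smooth, and it is convex and non-decreasing in $r$. It vanishes for $r\le w_j(h)$ and is positive otherwise. Hence, for every $\lambda>0$, the function
\[
\varphi_\lambda(p,h)=1+\lambda\sum_{j=1}^n\Phi_j(h,\sigma_j(p))
\]
satisfies the hypotheses of Lemma~\ref{lma:curvature}. Let $M_\lambda$ be the resulting Hadamard manifold. We now put $\iota_j(h,r)=(a_j(\eta/2+r),h)$ and mark the points $\iota_j(x_j)$.

\begin{lemma}\label{lma:smooth}
For every $I$, we have $\rad_{M_\lambda}(I)\le\rad_X(I)+\eta$ and $\liminf_{\lambda\to\infty}\rad_{M_\lambda}(I)\ge\rad_X(I)$.
\end{lemma}
\begin{proof}
On $\iota_j(P_j)$ we have $\varphi_\lambda=1$, so $\iota_j$ preserves the lengths of paths in $P_j$. The first inequality follows from Observation~\ref{obs:lift}.

For the second, define $\pi\colon M_\lambda\to T\times\R$ as follows. If $p\in H_j$, then $\pi(p,h)=(h,\sigma_j(p))\in\Pi_j$. If $p$ lies in none of the half-planes, then $\pi(p,h)=(h,0)$. This map is $1$-Lipschitz, because the $H_j$ are disjoint and $\varphi_\lambda\ge1$. The functions $\Phi_j$ combine into a continuous function $\Phi$ on $T\times\R$, and $\varphi_\lambda=1+\lambda\,\Phi\circ\pi$. The zero set $\widehat X$ of $\Phi$ is the book $X$ with its spine extended to a line.

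Suppose that $\rad_{M_\lambda}(I)<b$ along a sequence $\lambda\to\infty$. Choose $b$-Lipschitz paths $\gamma_i^\lambda\colon[0,1]\to M_\lambda$, $i\in I$, from the marked points to a common endpoint. Along a subsequence, the paths $\pi\circ\gamma_i^\lambda$ converge uniformly to $b$-Lipschitz paths $\gamma_i$ in $T\times\R$, from the points $x_i$ to a common endpoint $y$.

These paths may leave $\widehat X$. Let $O_i=\{t:\Phi(\gamma_i(t))>0\}$, and let $A\subset O_i$ be a compact interval. There is $\mu>0$ such that $\varphi_\lambda\ge\lambda\mu$ on $\gamma_i^\lambda(A)$ for all large $\lambda$. So the $h$-coordinate of $\gamma_i^\lambda$ varies by at most $b/(\lambda\mu)$ on $A$, and that of $\gamma_i$ is constant on $A$. It follows that on each component of $O_i$, the path $\gamma_i$ stays in one open vertical ray $\{h\}\times(w_j(h),\infty)\subset\Pi_j$. At any endpoint of the component that is not in $O_i$, the path is at the foot $(h,w_j(h))$ of this ray.

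Let $q$ be the map that fixes $\widehat X$ and sends each of these rays to its foot. Although $q$ is not continuous, $q\circ\gamma_i$ agrees with $\gamma_i$ outside $O_i$ and is constant on the closure of each component of $O_i$. It is therefore a $b$-Lipschitz path in $\widehat X$ from $x_i$ to $q(y)$. Retracting the extended spine onto $J\times\{0\}$ turns these into $b$-Lipschitz paths in $X$ with a common endpoint. Hence $\rad_X(I)\le b$.
\end{proof}

We have all the ingredients for the main theorem.

\universal*
\begin{proof}
By Lemma~\ref{lma:book}, $G$ is strictly represented in $X$. By Lemma~\ref{lma:squares}, the same holds in $X_m$ for large $m$. By Lemma~\ref{lma:polycube}, it then holds in $Q_{m,t}$ for small $t$. Scaling by $2^m$ and by $1/t$, respectively, proves (a) and (b).

By Lemma~\ref{lma:smooth}, $G$ is strictly represented in $M_\lambda$ if we first choose $\eta$ small and then $\lambda$ large. After rescaling the metric and the coordinate $h$, we obtain a representation of $G$, with some radius $\delta_G$, in $\Hyp\times\R$ with a metric $g_{\Hyp}+\varphi_G^2dh^2$ as in Lemma~\ref{lma:curvature}.

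It remains to combine all graphs in one manifold. The coordinate $h$ is $1$-Lipschitz for every metric of this form. So the balls that represent $G$ depend only on the values of $\varphi_G$ on $\Hyp\times A_G$, for some compact interval $A_G$. Let $\psi_G\colon\R\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $A_G$. There are countably many finite graphs. After translating in $h$, we may therefore assume that the supports of the $\psi_G$ are disjoint and locally finite. The function
\[
\varphi(p,h)=1+\sum_G\psi_G(h)\bigl(\varphi_G(p,h)-1\bigr)
\]
satisfies the hypotheses of Lemma~\ref{lma:curvature} and agrees with $\varphi_G$ near $\Hyp\times A_G$. It defines the manifold $M$ of (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
We may assume $k\ge2$. Apply Theorem~\ref{thm:universal} and Observation~\ref{obs:parameters} to $K_{2k}$, and to the complement of a triangle-free graph of chromatic number at least $k$~\cite{Mycielski}. For $G=K_{2k}$, Lemmas~\ref{lma:book}, \ref{lma:squares} and~\ref{lma:polycube} also give $\diam Q_{m,t}<2\delta$ when $m$ is large and $t$ is small. Every cover of $Q_{m,t}$ covers the marked points, so it needs at least $k$ balls.
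\end{proof}

\section{An Improved Bound for Surfaces and Simple Polygons}\label{sec:surfaces}

We now prove Theorem~\ref{thm:surfaces}, scaling the metric so that $\delta=1$. We keep the greedy scheme of~\cite{CEN}: take a diametral pair $u,v$ of $S$, add $v$ to the packing, and cover all points of $S$ within distance $2$ of $v$. These points lie in the \emph{lens}
\[
K=B_2(v)\cap B_R(u),\qquad R=d(u,v).
\]
The improvement comes from covering the whole lens with seven balls (Lemma~\ref{lma:lens}).

\subsection{Covering a lens}

Let $u,v$ be points of a Busemann surface with $R=d(u,v)>2$. Chalopin, Chepoi, and Naves~\cite[Section 3.1]{CCN} show that every geodesic segment extends to a geodesic line, and that every line bounds two closed half-planes, which are convex. Fix a unit-speed line $\ell$ with $\ell(0)=v$ and $\ell(R)=u$, and let $H$ be one of its closed half-planes.

Closed balls are compact by the Hopf--Rinow theorem. By the Jordan--Schoenflies theorem, we may identify $H$ topologically with a Euclidean closed half-plane bounded by $\ell$. A \emph{half-disk around} a compact set $C\subset H$ will mean a Euclidean half-disk with its diameter on $\ell$ that contains $C$ and whose semicircle avoids $C$.

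We first find a corner of the lens in $H$.

\begin{lemma}\label{lma:corner}
There is a point $p\in H$ with $d(p,v)=2$ and $d(p,u)=R$.
\end{lemma}
\begin{proof}
Let $F(x)=(d(x,v)-2,\ d(x,u)-R)$, and let $D$ be a half-disk around $H\cap(B_2(v)\cup B_R(u))$. Both coordinates of $F$ are positive on the semicircle. On the line, $F(\ell(t))=(|t|-2,\ |t-R|-R)$ never vanishes. As $t$ increases through $-2$, $0$, $2$ and $2R$, its signs are successively $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$, $(+,+)$. So $F$ winds once around the origin along $\partial D$, and it has a zero in $D$.
\end{proof}

Every $x\in H$ lies on a geodesic ray from $u$ that is contained in $H$. Indeed, if $x\in\ell$, we can use half of $\ell$. Otherwise, an extension of $[u,x]$ cannot return to $\ell$ after $x$, by uniqueness of geodesics.

\begin{lemma}\label{lma:rays}
Let $\alpha$ and $\beta$ be geodesic rays from $u$ contained in $H$, and let $x\in\alpha$ and $p\in\beta$. Then $\alpha$ meets $[v,p]$ or $\beta$ meets $[v,x]$.
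\end{lemma}
\begin{proof}
Assume that neither holds. In particular, $p\notin\alpha$ and $x\notin\beta$. Two rays from $u$ that share a point agree up to that point. So the part $\alpha^+$ of $\alpha$ from $x$ onwards avoids $\beta$, and the part $\beta^+$ of $\beta$ from $p$ onwards avoids $\alpha$.

Take a half-disk $D$ around $[u,x]\cup[u,p]\cup[v,x]\cup[v,p]$. Stop $\alpha^+$ and $\beta^+$ at their first points $e$ and $e'$ on the semicircle. Then $[u,x]\cup\alpha^+$ and $[v,p]\cup\beta^+$ are disjoint paths in $D$ from $u$ to $e$ and from $v$ to $e'$. Likewise, $[u,p]\cup\beta^+$ and $[v,x]\cup\alpha^+$ are disjoint paths from $u$ to $e'$ and from $v$ to $e$. But $u,v$ lie on the diameter and $e,e'$ lie on the semicircle. In one of the two pairings the endpoints therefore alternate along $\partial D$, and the two paths must meet. This is a contradiction.
\end{proof}

Let $p$ be the corner from Lemma~\ref{lma:corner}, and let $\sigma\colon[0,2]\to H$ be the unit-speed geodesic from $v$ to $p$. For $(s,t)\in[0,2]^2$, let $\Gamma(s,t)$ be the point a fraction $t/R$ of the way from $\sigma(s)$ to $u$. Our centers are the images of the midpoints of the four sides of the square:
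\[
C_H=\{\Gamma(0,1),\ \Gamma(1,0),\ \Gamma(2,1),\ \Gamma(1,2)\}.
\]

\begin{observation}\label{obs:patch}
Every point $\Gamma(s,t)$ is within distance $1$ of $C_H$.
\end{observation}
\begin{proof}
Since $B_R(u)$ is convex, $d(\sigma(s),u)\le R$, and so $\Gamma$ is $1$-Lipschitz in $t$. The Busemann condition gives $d(\Gamma(s,t),\Gamma(s',t))\le(1-t/R)\,|s-s'|$. Thus $\Gamma$ is $1$-Lipschitz for the $\ell_1$-metric on $[0,2]^2$. In that metric, every point of the square is within distance $1$ of the midpoint of a nearest side.
\end{proof}

\begin{lemma}\label{lma:lens}
The lens $K$ is covered by seven unit balls.
\end{lemma}
\begin{proof}
The center $\Gamma(0,1)=\ell(1)$ is the same for both half-planes. It is therefore enough to show that every $x\in K\cap H$ is within distance $1$ of $C_H$. Take rays $\alpha$ and $\beta$ in $H$ from $u$ through $x$ and $p$, respectively. By Lemma~\ref{lma:rays}, there is a point $y$ in $\alpha\cap[v,p]$ or in $\beta\cap[v,x]$. We distinguish four cases according to where $y$ lies on its ray.

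\begin{case}
Suppose that $y=\sigma(s)$ and $x\in[u,y]$. Then $x$ lies a fraction $t/R$ of the way from $y$ to $u$, for some $t\in[0,R]$. We have
\[
R-2\le d(x,u)=(1-t/R)\,d(y,u)\le R-t.
\]
So $t\le2$ and $x=\Gamma(s,t)$, and Observation~\ref{obs:patch} applies.
\end{case}

\begin{case}
Suppose that $y=\sigma(s)$ and $y\in[u,x]$. Both $v$ and $p$ are at distance $R$ from $u$, so
\[
d(x,y)\le R-d(u,y)\le\min\{s,2-s\}=1-|s-1|.
\]
Hence $x$ is within distance $1$ of $\sigma(1)=\Gamma(1,0)$.
\end{case}

\begin{case}
Suppose that $y\in[v,x]$ and $y\in[u,p]$. Put $t=d(p,y)$. The triangle inequality gives $d(v,y)\ge d(v,p)-t=2-t$ and $d(v,y)\ge R-d(u,y)=t$. So
\[
d(x,y)\le2-d(v,y)\le\min\{t,2-t\}=1-|t-1|.
\]
Hence $x$ is within distance $1$ of $\Gamma(2,1)$, which is the point of $[p,u]$ at distance $1$ from $p$.
\end{case}

\begin{case}
Suppose that $y\in[v,x]$ and $p\in[u,y]$. Then $d(x,y)\le2-d(v,y)\le d(p,y)$, and so
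\[
d(u,y)\le d(u,x)+d(x,y)\le R+d(p,y)=d(u,y).
\]
Equality holds throughout, so $x$ lies on $[u,y]$ at distance $R$ from $u$. Thus $x=p$, which is at distance $1$ from $\Gamma(1,0)$.
\end{case}

In every case $x$ is covered.
\end{proof}

\subsection{Analysis of the greedy cover}

It remains to count the balls used by the greedy scheme.

\surfaces*
\begin{proof}
First let $S$ be a finite subset of a Busemann surface. We use induction on $|S|$. If $\diam S\le2$, then $\rho_1(S)\le3=7\nu_1(S)-4$ by the second part of Theorem~\ref{thm:CEN}. Otherwise, let $u,v$ be a diametral pair of $S$. Then $S\cap B_2(v)$ lies in the lens $K$, which is covered by seven unit balls by Lemma~\ref{lma:lens}. The set $S'=S\setminus B_2(v)$ contains $u$, and adding $v$ to a packing of $S'$ gives a packing of $S$. Therefore
\[
\rho_1(S)\le7+\rho_1(S')\le7+7\bigl(\nu_1(S)-1\bigr)-4=7\nu_1(S)-4.
\]

Next let $S$ be compact, and put $k=7\nu_1(S)-4$. The closed $1$-neighborhood $W$ of $S$ is compact. For each $x\in S$, the $k$-tuples in $W^k$ with an entry in $B_1(x)$ form a closed set. By the finite case, any finitely many of these sets have a common element. So all of them do, and $\rho_1(S)\le k$.

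Finally, a simple polygon $P$ embeds isometrically as a convex subset of a CAT(0) Busemann surface~\cite[Section 2.4]{CCN}. Cover $S$ in that surface and move every center to its nearest point in $P$. The nearest-point projection onto a closed convex subset of a CAT(0) space is $1$-Lipschitz~\cite[Proposition II.2.4]{BH}, so the new balls still cover $S$.
\end{proof}

\section{Open Questions}\label{sec:open}

We do not know the best constant for surfaces. It is at least $3$, since some sets of diameter $2$ in the Euclidean plane need three unit disks~\cite{Grunbaum}, and it is at most $7$ by Theorem~\ref{thm:surfaces}. In the Euclidean plane the lens lies in a half-disk of radius $2$, which four unit disks cover. If four balls always suffice in Lemma~\ref{lma:lens}, then the bound $4\nu_\delta-1$ holds on every Busemann surface.

Our three-dimensional examples are very sensitive to the radius. In the book $X$, one ball of radius $\delta+n$ contains all the marked points, and $\delta=20^n$. This suggests a relaxed question: for each $\varepsilon>0$, is there a constant $C_\varepsilon$ such that $\rho_{(1+\varepsilon)\delta}(S)\le C_\varepsilon\,\nu_\delta(S)$ in all three-dimensional Hadamard manifolds? The same can be asked for CAT(0) square complexes.

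\end{document}
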